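# Higher-order BPZ equations in Liouville theory from a single second-order equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhu's theorem that Liouville correlation functions on the sphere satisfy the BPZ equations of type $(r,1)$ and $(1,r)$. It works for every $\gamma\in(0,2)$. We split the degenerate insertion into two, write the second-order equation and its complex conjugate, and average over small circles. This reduces all the equations to the second-order equation for $V_{-2/\gamma}$, which we prove by integration by parts. Only basic facts about Gaussian multiplicative chaos are used.

## 1. Introduction

### The theorem

Fix $\gamma\in(0,2)$ and put
$$Q=\frac\gamma2+\frac2\gamma,\qquad \Delta_\alpha=\frac\alpha2\Big(Q-\frac\alpha2\Big),\qquad \hat g(y)=\frac4{(1+|y|^2)^2}.$$
Let $X$ be the zero-mean Gaussian free field on the sphere $(\mathbb C,\hat g)$, and let $M=e^{\gamma X-\frac{\gamma^2}2\mathbb E X^2}\hat g\,d^2y$ be its chaos measure. Take distinct points $z_j\in\mathbb C$ with real weights satisfying the Seiberg bounds
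$$\alpha_j<Q,\qquad n:=\frac{2Q-\sum_j\alpha_j}{\gamma}<0.$$
Set $\rho=\hat g^{\frac\gamma4\sum_j\alpha_j}$ and $m=M/\rho$, and write $m(f)=\int f\,dm$. Up to a factor independent of the points, the correlation function of [DKRV] is
$$\Big\langle\prod_jV_{\alpha_j}(z_j)\Big\rangle=\prod_{i<j}|z_i-z_j|^{-\alpha_i\alpha_j}\;\mathbb E\big[m(U)^n\big],\qquad U(y)=\prod_j|y-z_j|^{-\gamma\alpha_j}.\tag{1.1}$$

Let $\chi\in\{\gamma/2,\,2/\gamma\}$. On functions of $(z,z_1,\dots,z_N)$ define
$$L_{-1}=\partial_z,\qquad L_{-j}=\sum_{l=1}^N\Big(-\frac{\partial_{z_l}}{(z_l-z)^{j-1}}+\frac{(j-1)\Delta_{\alpha_l}}{(z_l-z)^j}\Big)\quad(j\ge2).$$
The Benoit–Saint-Aubin operator [BSA] is
$$\mathcal D_r=\sum_{k=1}^r\ \sum_{\substack{j_1+\dots+j_k=r\\ j_i\ge1}}\frac{\chi^{2(r-k)}}{\prod_{i=1}^{k-1}s_i(r-s_i)}\,L_{-j_1}\cdots L_{-j_k},\qquad s_i=j_1+\dots+j_i .$$

**Theorem 1.** *Let $\gamma\in(0,2)$, $\chi\in\{\gamma/2,2/\gamma\}$ and $r\ge2$. Under the Seiberg bounds, the function*
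$$F=\Big\langle V_{-(r-1)\chi}(z)\prod_{l=1}^NV_{\alpha_l}(z_l)\Big\rangle$$
*is smooth at distinct points and satisfies $\mathcal D_rF=0$.*

The case $r=2$, $\chi=b$ is the second-order equation
$$\Big[\frac1{b^2}\partial_w^2+\sum_j\Big(\frac{\partial_{z_j}}{w-z_j}+\frac{\Delta_{\alpha_j}}{(w-z_j)^2}\Big)\Big]\Big\langle V_{-b}(w)\prod_jV_{\alpha_j}(z_j)\Big\rangle=0.\tag{E$_b$}$$

### Earlier work

Kupiainen, Rhodes and Vargas [KRV1] proved the case $r=2$, and Oikarinen [O] proved smoothness. Both proofs rest on estimates for colliding insertions.

Zhu [Z, Theorem 1.9] proved Theorem 1 under the restriction $\gamma^2>2(r-2)/(r-1)$ when $\chi=\gamma/2$, and removed the restriction for $r=3$. His proof expands $\mathcal D_rF$ in regularized multiple integrals. It shows that the coefficients vanish by using Coulomb gas integrals at imaginary $\gamma$, a linear independence argument and a combinatorial induction.

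Wu and Xu [WX, Corollary 5.5] recently obtained the equations of every type $(r,s)$, so the range of $\gamma$ in Theorem 1 is not new. They use Segal amplitudes, their Ward identities, and the irreducibility theorem of Baverez and Wu [BW]. The latter builds on the spectral theory of the Liouville Hamiltonian. We do not treat types with both $r,s>1$.

### What is new

The contribution is the proof. It consists of three statements about correlation functions satisfying the Seiberg bounds.

**Proposition A.** *If $(\mathrm E_{1/\chi})$ holds for all choices of the other insertions, then $\mathcal D_rF=0$ for this $\chi$ and all $r\ge2$.*

**Proposition B.** *Equation $(\mathrm E_{2/\gamma})$ holds.*

**Proposition C.** *Correlation functions are smooth at distinct points.*

*Proof of Theorem 1.* Propositions A and B give all the equations with $\chi=\gamma/2$. One of these is $(\mathrm E_{\gamma/2})$. Applying Proposition A again gives all the equations with $\chi=2/\gamma$. Smoothness is Proposition C. ∎

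Proposition A is, to my knowledge, new. Its algebra is the fusion recursion of Bauer, Di Francesco, Itzykson and Zuber [BDIZ]. Dubédat [D] made fusion rigorous in the SLE setting, for irrational $\kappa$, using Virasoro modules. The new observation is that the complex conjugate equation turns mere boundedness into all the regularity that fusion needs.

Propositions B and C are known [KRV1, O], so a reader willing to quote them needs only Section 2. Sections 3 and 4 give short proofs of both, independent of Section 2 and without collision estimates. Section 5, which is not needed for Theorem 1, treats the extended Seiberg bounds and the half-plane.

### Facts used

The proof of Theorem 1 uses the construction of $M$ as the $L^1$ limit of its regularizations [Be], and two standard facts ([RV], [DKRV, §3]).

* **(G1)** Almost surely $M$ has no atoms. The mass $M(\mathbb C)$ has finite moments of all orders $p<4/\gamma^2$. For every disc $B$, the mass $M(B)$ has finite moments of all negative orders.
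* **(G2)** For fixed $x$ and $\alpha<Q$, the function $|y-x|^{-\gamma\alpha}$ is almost surely locally $M$-integrable.

All arguments are local in the insertion points. We fix a disc $B$ away from these points, so that $m(U)\ge cM(B)$. Constants are locally uniform in the points.

## 2. Proof of Proposition A

**Step 1: split the insertion.** Put $b=1/\chi$ and $a=Q-r\chi$. Since $Q=\chi+b$, we have $a-b=-(r-1)\chi$. Also $a<Q$. So replacing the weight $-(r-1)\chi$ by the two weights $-b$ and $a$ preserves $n$, $m$ and the Seiberg bounds.

Let $\xi=(z,z_1,\dots,z_N)$ range over a small ball $\Omega$. For small $v\ne0$ define
$$H(v,\xi)=|v|^{-ab}\Big\langle V_{-b}(z+v)\,V_a(z)\prod_lV_{\alpha_l}(z_l)\Big\rangle .$$
This function is real, and it is smooth by Proposition C. The factor $|v|^{-ab}$ cancels the only singular factor of the product in (1.1), and the expectation is at most $C\,\mathbb E[M(B)^n]$. Hence $H$ is bounded. By (G2) and dominated convergence, $H(v,\xi)\to F(\xi)$ as $v\to0$.

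Write $(\mathrm E_b)$ in the variables $v=w-z$ and $\xi$. Then $\partial_w$ becomes $\partial_v$, and $\partial_z$ becomes $\partial_z-\partial_v$. Multiply by $v^2$ and put $\vartheta=v\partial_v$. The resulting operator is the sum of
$$\chi^2\vartheta(\vartheta-1)-\vartheta+\Delta_a=\Big(\chi\vartheta-\frac a2\Big)\Big(\chi\vartheta-Q+\frac a2\Big)$$
and
$$v\partial_z+v^2\sum_l\Big(\frac{\partial_{z_l}}{z+v-z_l}+\frac{\Delta_{\alpha_l}}{(z+v-z_l)^2}\Big)=\sum_{j\ge1}v^jL_{-j}.$$
Conjugating by $|v|^{ab}$ replaces $\chi\vartheta$ by $\chi\vartheta+a/2$. Since $Q-a=r\chi$, we obtain
$$\chi^2\,\vartheta(r-\vartheta)H=\sum_{j\ge1}v^jL_{-j}H.\tag{2.1}$$

If $H$ were a power series in $v$, comparing coefficients would finish the proof. We use Fourier coefficients instead.

**Step 2: average over circles.** For $k\in\mathbb Z$, let $h_k(t,\xi)$ be the average of $v^{-k}H(v,\xi)$ over the circle $|v|^2=t$. Boundedness of $H$ gives
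$$|h_k|\le Ct^{-k/2},\qquad\text{with $C$ independent of $k$.}\tag{2.2}$$

In the rest of this section, bounds $O(\cdot)$ and limits as $t\to0$ are meant after integration against an arbitrary fixed $\phi\in C_c^\infty(\Omega)$. They are therefore preserved by each $L_{-j}$ and by its complex conjugate $\bar L_{-j}$.

Both $\vartheta$ and $\bar\vartheta=\bar v\partial_{\bar v}$ act on circle averages as $D=t\partial_t$. Moreover,
$$v^{-k}\vartheta=(\vartheta+k)v^{-k},\qquad v^{-k}\bar\vartheta=\bar\vartheta\, v^{-k},\qquad \bar v^j=t^jv^{-j}.$$
Since $H$ is real, it also satisfies the conjugate of (2.1). Multiply both equations by $v^{-k}$ and average. For $k\ge0$ this gives
$$\chi^2(k+D)(r-k-D)h_k=\sum_{j=1}^{k}L_{-j}h_{k-j}+O(t^{1/2}),\tag{2.3}$$
$$\chi^2D(r-D)h_k=\sum_{j=1}^{k+1}t^j\bar L_{-j}h_{k+j}+O(t).\tag{2.4}$$
To justify the remainders, move $L_{-j}$ or $\bar L_{-j}$ onto $\phi$ and use (2.2). In either series the $j$-th term is then at most $C_\phi^{\,j}\,t^{(j-k)/2}$, so the tails are geometric.

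**Step 3: the conjugate equation forces convergence.** We claim that for every $p\in\{-\frac14,\frac14,\frac34,\dots\}$,
$$h_k=O(1+t^{p-k/2})\qquad\text{for all }k\ge0.\tag{2.5}$$
For $p=-\frac14$ this follows from (2.2). Assume it for some $p$. The right side of (2.4) is then $O(t^q)$, where
$$q=\min\big(1,\ p+\tfrac12-\tfrac k2\big).$$
Note that $q\ne0$ and $q<r$. Equation (2.4) says that $D(t^{-r}Dh_k)=O(t^{q-r})$. Integrating from $t$ to a fixed $t_0$ gives $Dh_k=O(t^q)$, and then (2.4) gives $D^2h_k=O(t^q)$. A second integration gives $h_k=O(1+t^q)$. This is (2.5) for $p+\frac12$, and the claim follows.

For fixed $k$ and large $p$ we have $q=1$. Thus $Dh_k$ and $D^2h_k$ are $O(t)$. In particular, $h_k$ converges as $t\to0$ to a distribution $f_k$ on $\Omega$. By Step 1, $f_0=F$.

**Step 4: the recursion.** Letting $t\to0$ in (2.3) gives
$$\chi^2k(r-k)f_k=\sum_{j=1}^kL_{-j}f_{k-j}.\tag{2.6}$$
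For $k=r$ the left side vanishes. Substitute the equations for $1\le k\le r-1$ repeatedly into the right side. The result is
$$0=\sum_{k=1}^r\ \sum_{j_1+\dots+j_k=r}\frac{L_{-j_1}\cdots L_{-j_k}F}{\prod_{i=1}^{k-1}\chi^2s_i(r-s_i)}=\chi^{2-2r}\,\mathcal D_rF.$$
Since $F$ is smooth, this holds pointwise. ∎

## 3. Proof of Proposition B

The weight $-2/\gamma$ is convenient because it contributes the polynomial $|y-w|^2$ to $U$. By Proposition C, it suffices to prove the equation in the sense of distributions.

**Step 1: remove the prefactor.** Write the correlation function as $AZ$, where $A$ is the product in (1.1) and $Z$ is the expectation. Put $b=2/\gamma$ and $P_i=\sum_j\alpha_j(w-z_j)^{-i}$. Then $\partial_wA/A=\frac b2P_1$, and
$$\frac{\partial_w^2A}{b^2A}=\frac{P_1^2}4-\frac{P_2}{2b},\qquad \sum_j\frac{\partial_{z_j}A/A}{w-z_j}=-\frac{bP_2}2-\sum_{i<j}\frac{\alpha_i\alpha_j}{2(w-z_i)(w-z_j)}.$$
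These add up to $-\sum_j\Delta_{\alpha_j}(w-z_j)^{-2}$. So $(\mathrm E_{2/\gamma})$ is equivalent to $\mathcal BZ=0$, where
$$\mathcal B=\frac{\gamma^2}4\partial_w^2+\sum_j\frac1{w-z_j}\Big(\frac{\gamma\alpha_j}2\partial_w+\partial_{z_j}\Big).$$

**Step 2: a pointwise identity.** For $\varepsilon\in(0,1]$ put
$$U=U_\varepsilon=|y-w|^2\prod_j(|y-z_j|^2+\varepsilon)^{-\gamma\alpha_j/2},\qquad S=m(U),\qquad u(y)=\frac1{w-y}.$$
Note that $uU$ is smooth. Let $\ell_j$ be $\partial_y\log$ of the $j$-th factor of the product. Then
$$\partial_wU=uU,\qquad\partial_w^2U=0,\qquad\partial_{z_j}U=-\ell_jU,\qquad\partial_y(uU)=uU\sum_j\ell_j .$$
Using $u-\frac1{w-z_j}=\frac{(y-z_j)u}{w-z_j}$, we get
$$\mathcal BU+\partial_y(uU)=e\,uU,\qquad e=\sum_j\frac{\frac{\gamma\alpha_j}2+(y-z_j)\ell_j}{w-z_j}.\tag{3.1}$$
The $j$-th numerator equals $\frac{\gamma\alpha_j}2\cdot\frac{\varepsilon}{|y-z_j|^2+\varepsilon}$. So $e$ is uniformly bounded, and it tends to $0$ as $\varepsilon\to0$ except at the points $z_j$.

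**Step 3: integration by parts.** We claim that
$$\mathbb E\big[S^{n-1}m(\partial_y(uU))\big]=\frac{\gamma^2(n-1)}4\,\mathbb E\big[S^{n-2}m(uU)^2\big].\tag{3.2}$$
This is the analogue of the loop equation for a Coulomb gas. The symmetrization used to prove it also appears in [KRV1] and [Z].

We use a finite-dimensional approximation of the field. Let
$$\sigma(x,y)=\frac{|x-y|^2}{(1+|x|^2)(1+|y|^2)},\qquad K=-\tfrac12\log\sigma=\sum_{i\ge1}\frac{(1-\sigma)^i}{2i}.$$
The covariance of $X$ is $K-\frac12$. Adding an independent Gaussian constant to $X$ multiplies all the expectations in question by the same number, so we may assume that the covariance is $K$.

We have $1-\sigma=\frac12(1+\hat x\cdot\hat y)$, where $\hat x,\hat y$ are the corresponding points of the unit sphere. So each term of the series is the covariance of a Gaussian polynomial on the sphere. Realize $X$ as a sum of independent such polynomials. Let $X_k$ be the $k$-th partial sum, $K_k$ its covariance, and $M_k,m_k,S_k$ the corresponding versions of $M,m,S$.

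The measure $M_k$ is the conditional expectation of $M$ given the first $k$ summands. Hence $M_k\to M$ weakly, almost surely. Also $K_k(x,x)$ is constant, and summing a geometric series gives
$$\partial_xK_k=\big(1-(1-\sigma)^k\big)\,\partial_xK.\tag{3.3}$$

The density of $m_k$ is a constant times $e^{\gamma X_k}\hat g^{\gamma^2(n-1)/4}$, and its product with $uU$ is $O(|y|^{-5})$ at infinity. Ordinary integration by parts gives
$$m_k(\partial(uU))=-m_k\Big(uU\big(\gamma\,\partial X_k+\tfrac{\gamma^2(n-1)}4\,\partial\log\hat g\big)\Big).$$
Multiply by $S_k^{n-1}$, take expectations, and apply Gaussian integration by parts to $\partial X_k(x)$. This variable is uncorrelated with $X_k(x)$, so only $S_k^{n-1}$ is differentiated. Symmetrizing the resulting double integral in $x$ and $y$ gives
$$\mathbb E\big[S_k^{n-1}m_k(\partial(uU))\big]=\frac{\gamma^2(n-1)}4\,\mathbb E\Big[S_k^{n-2}\iint J_k\,U(x)U(y)\,m_k(dx)\,m_k(dy)\Big],\tag{3.4}$$
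where
$$J_k=-2\big(u(x)\partial_x+u(y)\partial_y\big)\Big(K_k(x,y)+\tfrac14\log\hat g(x)+\tfrac14\log\hat g(y)\Big).$$
With $K$ in place of $K_k$, the last bracket is $-\log|x-y|$ plus a constant, and $J_k$ becomes $\frac{u(x)-u(y)}{x-y}=u(x)u(y)$. Since $\partial\log\hat g$ is bounded, (3.3) yields
$$|J_k-u(x)u(y)|\le C(1-\sigma)^k(1+|u(x)|)(1+|u(y)|).$$

Now let $k\to\infty$ with $\varepsilon$ fixed. The functions $(1+|u|)^2U/\rho$ and $\partial(uU)/\rho$ are bounded. Also $\iint(1-\sigma)^k\,dM_k\,dM_k\to0$, because $(1-\sigma)^k$ decreases to the indicator of the diagonal and $M$ has no atoms. So the random variables in (3.4) converge almost surely to those in (3.2).

By Cauchy–Schwarz, $m_k((1+|u|)U)^2\le C_\varepsilon S_kM_k(\mathbb C)$. Both random variables in (3.4) are therefore bounded in modulus by $C_\varepsilon M_k(B)^{n-1}M_k(\mathbb C)$. By (G1) and the inequalities of Jensen and Hölder, this sequence is bounded in $L^p$ for some $p>1$. This proves (3.2).

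**Step 4: let $\varepsilon\to0$.** The variable $R=M(B)^{n-1}M(\mathbb C)$ is integrable. By the chain rule,
$$\mathcal B(S^n)=nS^{n-1}m(\mathcal BU)+\frac{\gamma^2n(n-1)}4S^{n-2}m(uU)^2,$$
and both terms are bounded by $C_\varepsilon R$. Fubini's theorem, (3.1) and (3.2) give, in the sense of distributions,
$$\mathcal B\,\mathbb E[S^n]=n\,\mathbb E\big[S^{n-1}m(e\,uU)\big].\tag{3.5}$$

Uniformly in $\varepsilon$ we have
$$U_\varepsilon\le C(U_0+\rho),\qquad|u|U_\varepsilon\le C(U_\varepsilon+\rho).$$
By (G2) and dominated convergence, $S\to m(U_0)$ and $m(e\,uU)\to0$ almost surely. Moreover $S^n\le CR$, and
$$|S^{n-1}m(e\,uU)|\le CS^{n-1}\big(S+M(\mathbb C)\big)\le C'R.$$
So (3.5) converges to $\mathcal BZ=0$. ∎

## 4. Proof of Proposition C

The idea is to move the insertions by a diffeomorphism, so that the singular factors are never differentiated. Put
$$U_\varepsilon=\prod_j(|y-z_j|^2+\varepsilon)^{-\gamma\alpha_j/2},\qquad Z_{k,\varepsilon}=\mathbb E[m_k(U_\varepsilon)^n].$$
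As in Section 3, $Z_{k,\varepsilon}$ converges pointwise to the expectation in (1.1) when $k\to\infty$ and then $\varepsilon\to0$. We show that near a given configuration $\mathbf z^0$, for every multi-index $I$,
$$|\partial^IZ_{k,\varepsilon}|\le C_I\,Z_{k,\varepsilon},\qquad\text{with $C_I$ independent of }k,\varepsilon.\tag{4.1}$$
The first-order bounds give $Z_{k,\varepsilon}(\mathbf z)\le CZ_{k,\varepsilon}(\mathbf z^0)$, so smoothness then follows from the Arzelà–Ascoli theorem.

Choose $\eta_j\in C_c^\infty(\mathbb C)$ with disjoint supports and $\eta_j=1$ near $z_j^0$. For $\mathbf z$ near $\mathbf z^0$, the map
$$\psi(x)=x+\sum_j(z_j-z_j^0)\eta_j(x)$$
is a diffeomorphism. Substituting $y=\psi(x)$ writes $m_k(U_\varepsilon)$ as the total mass of a measure $\nu(dx)=e^{\gamma X_k(\psi(x))+\Lambda(x)}d^2x$, with $\Lambda$ deterministic. Put $\Gamma(x,y)=K_k(\psi(x),\psi(y))$.

Every $\mathbf z$-derivative of positive order of $\Lambda$ and $\Gamma$ is bounded uniformly in $x,y,k,\varepsilon$:

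* For $\Lambda$, note that $\psi(x)-z_j$ does not depend on $\mathbf z$ for $x$ near $z_j^0$, and is bounded away from $0$ elsewhere.
* For $\Gamma$, the ratio $\frac{\psi(x)-\psi(y)}{x-y}$ is close to $1$ and is affine in $\mathbf z$ with bounded coefficients. So $\log\sigma(\psi(x),\psi(y))$ has bounded $\mathbf z$-derivatives. The derivatives of $K_k$ with respect to $\log\sigma$ are bounded uniformly in $k$, by (3.3) and
$$\big|\sigma^i\partial_\sigma^i(1-\sigma)^k\big|=i!\binom ki\sigma^i(1-\sigma)^{k-i}\le i!\,.$$

For a function $\phi(\mathbf z;x_1,\dots,x_p)$ that is bounded together with its $\mathbf z$-derivatives, set
$$[\phi]=\mathbb E\Big[\nu(\mathbb C)^{n-p}\int\phi\,d\nu^{\otimes p}\Big].$$
Then $[1]=Z_{k,\varepsilon}$ and $|[\phi]|\le\|\phi\|_\infty Z_{k,\varepsilon}$.

Let a dot denote a real directional derivative in $\mathbf z$, and write $\Lambda_i=\Lambda(x_i)$, $\Gamma_{ij}=\Gamma(x_i,x_j)$. We differentiate and use Gaussian integration by parts, as in Kahane's interpolation formula or the replica calculus for spin glasses. The diagonal terms vanish because $\dot\Gamma(x,x)=0$. The derivative of $[\phi]$ is thus $[\dot\phi+\phi\,\Theta]$, where
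$$\Theta=\sum_{i\le p}\dot\Lambda_i+(n-p)\dot\Lambda_{p+1}+\gamma^2\Big(\sum_{i<j\le p}\dot\Gamma_{ij}+(n-p)\sum_{i\le p}\dot\Gamma_{i,p+1}+\binom{n-p}2\dot\Gamma_{p+1,p+2}\Big).$$
The function $\dot\phi+\phi\,\Theta$ is of the same kind as $\phi$, in $p+2$ variables. Induction starting from $\phi=1$ gives (4.1). ∎

This completes the proof of Theorem 1.

## 5. Complements

### 5.1 The extended Seiberg bounds

Formula (1.1) remains finite and nonzero when $\alpha_j<Q$ and $n<\frac4{\gamma^2}\wedge\min_j\frac2\gamma(Q-\alpha_j)$ [DKRV, Lemma 3.10].

**Corollary 2.** *Theorem 1 holds under these extended bounds.*

*Proof.* Section 4 still applies. The two limits taken there hold by (G1) and the bound $m(U_\varepsilon)\le C(m(U_0)+M(\mathbb C))$. So $F$ is smooth.

We quote [KRV2, Theorem 6.1]: for at least three fixed distinct points, the correlation function extends holomorphically in the weights to a neighbourhood of the extended region. The normalization there differs from (1.1) by a nonvanishing entire function of the weights.

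Add $q>\max(n,1)$ new insertions, each of weight $\beta\in[0,\gamma]$, and call the result $F_\beta$. Its exponent is $n-q\beta/\gamma$. The extended bounds hold for all these $\beta$, and the Seiberg bounds hold for $\beta$ near $\gamma$.

Let $E_k$ be the set of configurations at which $\beta\mapsto F_\beta$ extends holomorphically to the $1/k$-neighbourhood of $[0,\gamma]$ with modulus at most $k$. These sets cover the configuration space and are closed by Montel's theorem. By Baire's theorem, the union of their interiors is dense.

For a test function $\phi$ supported in the interior of $E_k$, the pairing $\int\phi\,\mathcal D_rF_\beta$ is analytic in $\beta$. It vanishes near $\gamma$ by Theorem 1, hence also at $0$. Finally $\mathcal D_rF_0=\mathcal D_rF$, and this function is continuous, so it vanishes everywhere. ∎

### 5.2 The half-plane with zero bulk cosmological constant

List the insertions as points $x_j$ with weights $a_j$. A bulk insertion appears twice, at $z_i$ and $\bar z_i$, and a boundary insertion appears once. The degenerate point $x_0=z$ lies in the upper half-plane and has weight $-(r-1)\chi$. Its mirror image is in the list for a bulk degenerate insertion, but not for Zhu's insertions $B^\pm$.

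Let $M_\partial$ be the chaos measure of $\frac\gamma{\sqrt2}X$ on $(\mathbb R,\hat g^{1/2}dy)$. Put $n=(2Q-\sum_j a_j)/\gamma$, $\rho=\hat g^{\frac\gamma8\sum_j a_j}$ and $m=M_\partial/\rho$. Up to a locally constant factor, the correlation function is
$$F=\prod_{i<j}(x_i-x_j)^{-a_ia_j/2}\,\mathbb E[m(U)^n],\qquad U(y)=\prod_j\omega_j(y-x_j).$$
Here $\omega_j(s)=s^{-\gamma a_j/2}$ for non-real $x_j$, and $\omega_j(s)=|s|^{-\gamma a_j/2}e^{c_j\operatorname{sign}s}$ for real $x_j$. The real numbers $c_j$ encode the jumps of the boundary cosmological constant. This formula corrects two misprints in [Z]: the sign of the exponent of the metric, and the omitted factors $|z_i-\bar z_i|^{-\alpha_i^2/2}$, which the derivative rules in [Z, §2.6] do use.

Assume $n<4/\gamma^2$, and assume $a_j<Q$ and $n<\frac2\gamma(Q-a_j)$ at the real points. Then $m(|U|)$ is almost surely finite with locally bounded $n$-th moment, and (G1) holds for $M_\partial$ with intervals in place of discs (see [HRV], [RV]).

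For a bulk degenerate insertion, $U>0$. For $B^\pm$, the argument of $U$ ranges over an open interval of length $\pi\tau$, where $\tau=(r-1)\gamma\chi/2$. So $m(U)^n$ is well defined if $\tau\le1$ or if $n$ is a nonnegative integer. In the remaining cases nothing keeps $m(U)$ away from $0$, [Z] does not say how the power is to be understood, and I make no claim.

**Theorem 3** (cf. [Z, Theorem 1.14]). *In all the cases where $F$ has just been defined, $\mathcal D_rF=0$ in the sense of distributions, with the sums in $L_{-j}$ taken over all listed points other than $z$.*

Smoothness is assumed in [Z] in this setting, and under that assumption the equation is classical.

*Proof.* Treat the non-real points as independent complex variables. First consider any list for which $U$ takes values in a sector of opening less than $\pi$. Then $|m(U)|$ is comparable to $m(|U|)$, and $F$ is holomorphic in the non-real points.

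*The second-order equation.* Section 3 applies to a non-real point $w$ of weight $-2/\gamma$, which now contributes the factor $y-w$. At the real points, replace $|s|$ by $\sqrt{s^2+\varepsilon}$ and $\operatorname{sign}s$ by $s/\sqrt{s^2+\varepsilon}$. Then (3.1) holds, with $e$ bounded and tending to $0$ off the real points.

Identity (3.2) is unchanged: the squared chaos parameter is halved, while the real derivative of $\log|x-y|$ is twice the complex one. Since $u$ is bounded on $\mathbb R$, the random variables in (3.4) are bounded by $C_\varepsilon M_{\partial,k}(\mathbb R)^n$, which is uniformly integrable. Those in (3.5) are bounded by $Cm(|U_\varepsilon|)^n$, where
$$cM_\partial(B)\le m(|U_\varepsilon|)\le C\big(m(|U_0|)+M_\partial(\mathbb R)\big)$$
for a fixed interval $B$. So both limits go through.

*Fusion.* Split $z$ as in Section 2, leaving all other points alone. This multiplies $U$ by $(1-\frac v{y-z})^{\gamma b/2}$, which is uniformly close to $1$ for small $v$. After division by $v^{ab/2}$, the split correlation function is therefore a power series $H=\sum_{k\ge0}f_kv^k$ with $f_0=F$. Comparing coefficients in (2.1) gives (2.6), hence $\mathcal D_rF=0$. As before, we apply this first with $\chi=\gamma/2$ and then with $\chi=2/\gamma$.

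This covers the bulk insertion and the case $\tau<1$. If $n$ is a nonnegative integer, no negative power of $m(U)$ occurs, and the sector condition is not needed.

If $\tau=1$, replace one $c_j$ by $c_j-i\delta$ with $\delta>0$ small, adding a real point of weight $0$ if there is none. Then $U$ and its regularizations have arguments in a compact subinterval of $(-\pi,0)$, so the proof applies. Finally let $\delta\to0$, using $cM_\partial(B)\le-\operatorname{Im}m(U)\le|m(U)|\le m(|U|)$ and dominated convergence. ∎
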